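\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSU}{\mathrm{PSU}}

\title{A short proof that finite simple groups have many classes\\ of $p$-elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $m(T)$ be the largest number of orbits of $\Aut(T)$ on the $p$-elements of a finite group $T$, as $p$ runs over the primes. Giudici, Morgan and Praeger showed that only finitely many nonabelian simple groups $T$ have a given value of $m(T)$. We give a short proof of their theorem, which treats all groups of Lie type at once and uses no number theory beyond counting divisors. It shows that $\log\log|T|$ is at most a constant multiple of $m(T)$.
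\end{abstract}

\section{Introduction}

A theorem of Landau \cite{La} from 1903 bounds the order of a finite group in terms of its number of conjugacy classes. Pyber \cite{Py} gave a strong quantitative form of this theorem in 1992. One step of his proof bounds the order of a nonabelian simple group $T$ in terms of its number of \emph{$\Aut(T)$-classes}, that is, orbits of $\Aut(T)$ on $T$.

H\'ethelyi and K\"ulshammer \cite{HK} showed that Landau's theorem survives when only the classes of elements of prime power order are counted. For simple groups, Giudici, Morgan and Praeger \cite{GMP} found that it is enough to count for one prime at a time. They applied this in \cite{GMP2} to a conjecture on covering subgroups which is connected with relative Brauer groups of number fields. Their parameter, for a finite group $G$, is
\begin{equation}\label{mG}
m(G)=\max_{p\ \text{prime}}\ \#\{\text{$\Aut(G)$-classes of elements of $p$-power order in $G$}\},
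\end{equation}
where the class of the identity is included. They proved \cite[Theorem 1.1]{GMP} that $|T|\leqslant f(m(T))$ for all finite nonabelian simple groups $T$, for some increasing function $f$. The purpose of this paper is to give a short proof of that theorem, in the following form.

\begin{thm}\label{t:main}
There is an absolute constant $C\geqslant 2$ such that every finite nonabelian simple group $T$ satisfies $|T|\leqslant f(m(T))$, where $f$ is the increasing function $f(n)=2^{C^n}$.
\end{thm}

The proof rests on two observations. First, the exponent of any finite linear group, apart from its part in the characteristic, is bounded in terms of the dimension, the parameter \eqref{mG} and the number of outer automorphisms. The bound is subexponential in the last of these (Proposition~\ref{p:exp}). A group of Lie type over a field of order $q$ has about $q$ as a lower bound for this part of its exponent, but only about $\log q$ outer automorphisms, so $q$ is bounded once the rank is. Second, a large alternating section forces elements of many different $3$-power orders. This bounds both the degree of an alternating group and the rank of a group of Lie type.

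Taking logarithms twice gives an explicit version of \cite[Corollary 1.2]{GMP}.

\begin{cor}\label{c:main}
There is an absolute constant $c>0$ such that every finite nonabelian simple group $T$ has at least $c\log\log|T|$ $\Aut(T)$-classes of $p$-elements, for some prime $p$ dividing $|T|$.
\end{cor}

Section~\ref{s:prep} contains the bound on the exponent of a linear group. Alternating groups are dealt with in Section~\ref{s:alt} and groups of Lie type in Section~\ref{s:lie}, and Theorem~\ref{t:main} is deduced in Section~\ref{s:proof}. All logarithms are to base $2$.

\subsection{Commentary on the earlier proofs}\label{s:comm}

We know of two earlier proofs. Both use the Classification of the Finite Simple Groups, as ours does. The original proof \cite{GMP} chooses a cyclic torus in each family of groups of Lie type and determines the automorphisms induced on its Sylow subgroups. For the exceptional groups this draws on classifications of maximal subgroups, and for the classical groups the rank is bounded by an analysis of unipotent classes.

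Anzanello and Spiga \cite{AS} proved the stronger theorem in which only elements of prime order are counted; we do not recover that theorem. Their argument is shorter than the original one. It chooses a primitive prime divisor according to the type of the group, and it depends on two deep Diophantine results: Stewart's lower bound \cite{St} for the largest prime factor of a cyclotomic value, and a form of Siegel's theorem on the largest prime factor of a polynomial value.

We borrow from both papers. Counting the classes of generators of a cyclic subgroup, and bounding a number of primes $s$ by regarding $s-1$ as a divisor, are ideas from \cite[Lemma 2.3 and the proof of Proposition 4.2]{GMP}. The use of eigenvalues to bound the automorphisms induced on a cyclic subgroup is classical. It appears for elements of prime order in \cite[Lemma 2.2]{AS}, and is combined with the order of $\Out(T)$ in \cite[Section 5]{AS}. That groups of large rank have large alternating sections is folklore.

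What we add is that the eigenvalue argument works for every semisimple element of prime power order, and that it retains enough divisibility for the divisor count. It can therefore be applied to all the prime power factors of the exponent simultaneously. No normaliser has to be determined and no special prime has to be found, so maximal subgroups, unipotent classes, primitive prime divisors and Diophantine estimates all disappear. No result of \cite{GMP} or \cite{AS} is used in the proof of Theorem~\ref{t:main}.

\section{Preparatory lemmas}\label{s:prep}

In this section $K$ is a field of characteristic $p>0$ and $G$ is any finite subgroup of $\GL(d,K)$. We put $n=m(G)$ and $r=|\Out(G)|$, and write $\phi$ for Euler's function.

\begin{lem}\label{l:phi}
Let $x\in G$ have order $s^b>1$, where $s$ is a prime different from $p$. Then $\phi(s^b)=uw$ for some positive integers $u$ and $w$ such that $u\leqslant dn$ and $w$ divides $r$.
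\end{lem}

\begin{proof}
Identify $\Aut(\langle x\rangle)$ with the group $U$ of units modulo $s^b$. Let $N$ be the stabiliser of $\langle x\rangle$ in $\Aut(G)$, and let $A$ and $I$ be the subgroups of $U$ induced by $N$ and by $N\cap\Inn(G)$, respectively. Then
\[
\phi(s^b)=|U:A|\cdot|A:I|\cdot|I|,
\]
and we consider the three factors in turn.

For $i,j\in U$, an automorphism of $G$ taking $x^i$ to $x^j$ lies in $N$. So $x^i$ and $x^j$ are in the same $\Aut(G)$-class only if $iA=jA$, and hence $|U:A|\leqslant n$.

The group $A/I$ is a quotient of $N/(N\cap\Inn(G))$, which embeds in $\Out(G)$. Hence $|A:I|$ divides $r$.

As $s\neq p$, the matrix $x$ is diagonalisable over the algebraic closure of $K$. Its order is a prime power, so one of its eigenvalues, say $\lambda$, has order exactly $s^b$. For $i\in I$ the matrix $x^i$ is conjugate to $x$, so $\lambda^i$ is an eigenvalue of $x$. These $|I|$ eigenvalues are distinct, and hence $|I|\leqslant d$.

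Now take $u=|U:A|\cdot|I|$ and $w=|A:I|$.
\end{proof}

\begin{prop}\label{p:exp}
Let $e$ be the largest divisor of the exponent of $G$ that is coprime to $p$. Then
\[
e\leqslant (2dnr)^{2dn\sqrt r}.
\]
\end{prop}

\begin{proof}
Let $s$ be a prime dividing $e$, and let $s^b$ be the highest power of $s$ dividing $e$. Then $G$ has an element of order $s^b$, so $\phi(s^b)=uw$ as in Lemma~\ref{l:phi}. In particular
\[
s^b\leqslant 2\phi(s^b)\leqslant 2dnr.
\]
Also $s-1$ divides $uw$, so it is the product of a divisor of $u$ and a divisor of $w$. The first is a positive integer not exceeding $dn$, and the second is one of the at most $2\sqrt r$ divisors of $r$. Thus there are at most $2dn\sqrt r$ possibilities for $s$. Multiplying the prime powers $s^b$ together gives the result.
\end{proof}

\section{The alternating groups}\label{s:alt}

The next lemma is stated for sections (quotients of subgroups), so that it will also apply to groups of Lie type.

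\begin{lem}\label{l:alt}
If a finite group $G$ has a section isomorphic to $\Alt(k)$, then $k<3^{m(G)}$.
\end{lem}

\begin{proof}
Put $n=m(G)$. If $k\geqslant 3^n$, then $\Alt(k)$ contains a $3^n$-cycle, and a preimage of this cycle in $G$ has order divisible by $3^n$. So $G$ has elements of each of the orders $1,3,\dots,3^n$. These lie in $n+1$ different $\Aut(G)$-classes, contrary to \eqref{mG}.
\end{proof}

\section{Finite simple groups of Lie type}\label{s:lie}

Let $T={}^tX_\ell(q)$ be a simple Chevalley or twisted group, where $q=p^a$ with $p$ prime. (The Tits group ${}^2F_4(2)'$ will be counted with the sporadic groups.) We follow the conventions of \cite{Atlas}, so that ${}^2A_\ell(q)=\PSU(\ell+1,q)$, and $q$ is an odd power of $2$ or $3$ for the Suzuki and Ree groups. Let $d$ be the dimension of the complex simple Lie algebra of type $X_\ell$; then $\ell+1\leqslant d\leqslant 4\ell^2$. We need the following four textbook facts.

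\begin{enumerate}[(L1)]
\item \emph{$T\leqslant\GL(d,K)$ for a field $K$ of characteristic $p$ with $|K|\leqslant q^3$.} This is the construction of $T$ as a group of automorphisms of a $d$-dimensional Lie algebra \cite[Chapters 4 and 13]{Ca}.

\item \emph{$|\Out(T)|\leqslant 18da$.} Indeed, the diagonal, field and graph automorphisms contribute factors of at most $\ell+1$, $3a$ and $6$, respectively; see \cite[Table 5]{Atlas} or \cite[Section 2.5]{GLS}.

\item \emph{$T$ has an element whose order is coprime to $p$ and at least $(q-1)/d$.} Indeed, a Cartan subgroup of the universal group of the same type is a direct product of cyclic groups of orders $q^j-1$ with $j\in\{1,2,3\}$, and $T$ is the quotient of this universal group by a centre of order at most $\ell+1$ \cite[Sections 2.2 and 2.4]{GLS}.

\item \emph{If $\ell>8$, then $T$ has a section isomorphic to $\Alt(\lfloor \ell/2\rfloor)$.} Indeed, the Weyl group of the $BN$-pair of $T$ is a section of $T$. For $\ell>8$ it has type $A_k$, $B_k$ or $D_k$ with $k\geqslant \ell/2$, and so contains $\Sym(k)$; see \cite[Chapters 8 and 13]{Ca} or \cite[Section 2.3]{GLS}.
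\end{enumerate}

\begin{prop}\label{p:lie}
With $T$ and $d$ as above and $n=m(T)$, we have $\log|T|\leqslant 2^{40}d^{12}n^5$.
\end{prop}

\begin{proof}
Put $y=\log q$ and $B=36d^2n$, and note that $1\leqslant a\leqslant y$. By (L1), Proposition~\ref{p:exp} applies to $T$. By (L2) we have $r\leqslant 18dy$, so $e\leqslant (By)^{B\sqrt y}$. On the other hand $e\geqslant (q-1)/d$ by (L3). Therefore
\[
2^y=q\leqslant 2de\leqslant (By)^{2B\sqrt y}.
\]
Since $\log z=4\log z^{1/4}\leqslant 4z^{1/4}$ for all $z>0$, taking logarithms gives
\[
y\leqslant 2B\sqrt y\,\log(By)\leqslant 8B^{5/4}y^{3/4},
\]
that is, $y\leqslant 2^{12}B^5$. Finally $|T|\leqslant q^{3d^2}$ by (L1), so $\log|T|\leqslant 3d^2\cdot 2^{12}B^5\leqslant 2^{40}d^{12}n^5$.
\end{proof}

\begin{remark}\label{r:mexp}
Let $m_{\exp}(G)$ be the maximum, over the primes $s$ dividing $|G|$, of the number of $\Aut(G)$-classes of elements whose order is the full $s$-part of the exponent of $G$. In \cite[Remark 1.3]{GMP} it is asked whether the order of an exceptional simple group $T$ of Lie type is bounded in terms of $m_{\exp}(T)$.

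In Lemma~\ref{l:phi} the number $n$ serves only to bound the number of classes of elements of order $s^b$, and in Proposition~\ref{p:exp} the lemma is applied only when $s^b$ is the $s$-part of the exponent. So Propositions~\ref{p:exp} and~\ref{p:lie} hold with $m_{\exp}$ in place of $m$. As $d\leqslant 248$ for the exceptional groups, the answer is yes, and in fact $\log|T|=O(m_{\exp}(T)^5)$. The qualitative answer can also be extracted from the argument of \cite[Section 5]{AS}.
\end{remark}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Let $T$ be a finite nonabelian simple group and put $n=m(T)\geqslant 1$. We must show that $\log|T|\leqslant C^n$ for an absolute constant $C$. By the Classification, apart from the $26$ sporadic groups and the Tits group, which are accommodated by enlarging $C$, the group $T$ is alternating or is as in Section~\ref{s:lie}.

If $T=\Alt(k)$, then $k<3^n$ by Lemma~\ref{l:alt}, and so $\log|T|\leqslant k^2<9^n$.

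If $T={}^tX_\ell(q)$, then either $\ell\leqslant 8$, or $\lfloor\ell/2\rfloor<3^n$ by (L4) and Lemma~\ref{l:alt}. In both cases $\ell\leqslant 3^{n+1}$, so $d\leqslant 4\cdot 9^{n+1}$. Proposition~\ref{p:lie} now gives
\[
\log|T|\leqslant 2^{40}\,(4\cdot 9^{n+1})^{12}\,n^5\leqslant \left(2^{69}\cdot 9^{24}\right)^n,
\]
where we used $n+1\leqslant 2n$ and $n\leqslant 2^n$. The theorem follows. \qed

\end{document}
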